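# Bose mixtures at the miscibility threshold: a single equation for arbitrary masses and couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the miscibility threshold, a one-dimensional binary condensate with equal masses and equal intraspecies couplings is known to map onto the Landau–Lifshitz equation, provided its total density is assumed to be frozen. We prove a reduction to a single equation without these symmetries, and we derive the freezing from the dynamics. The result holds in periodic or reflecting boxes of dimension one, two or three, for any number of components and any ratios of masses and intraspecies couplings. Each component may be fully depleted. The reduced equation is a constrained Schrödinger flow, quasilinear when the masses differ. We show that it has unique smooth local solutions, and that these approximate the Gross–Pitaevskii dynamics with an optimal error of order $|g_s|/g$. In one dimension it describes a ferromagnet whose stiffness depends on the magnetization, and we obtain its magnetic solitons in closed form.

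---

Feshbach resonances allow one to tune a mixture of condensates through its demixing transition, even when the constituents are different isotopes or different elements [1, 2]. Close to the transition, changing the composition costs much less energy than compressing the gas. One therefore expects the composition to obey an equation of its own.

For two components, the mean-field dynamics is given by the coupled Gross–Pitaevskii equations (GPE)

$$
i\hbar\,\partial_t\psi_j=-\frac{\hbar^2}{2M_j}\Delta\psi_j+\sum_k g_{jk}n_k\,\psi_j,\qquad n_j=|\psi_j|^2 .\tag{1}
$$

The distance to the transition is $g_s=g-g_{12}$, with $g=\sqrt{g_{11}g_{22}}$. Rabec, Beugnon, Dalibard and Nascimbene [3] present the mapping of (1) onto the Landau–Lifshitz equation (LLE) for $|g_s|\ll g$, following Refs. [4, 5]; see also [6, 7]. This mapping is formal and one-dimensional. It requires $M_1=M_2$ and $g_{11}=g_{22}$, and it takes the total density to be uniform.

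Higher dimensions have also been studied in the symmetric case. Lamacraft [8] formally derived an LLE advected by an incompressible superflow. The same system is the incompressible Schrödinger flow of Chern et al. [9]. Kim [10] recently proved its local well-posedness in $H^3$ on planar domains. For asymmetric mixtures, the static interface near the threshold is known [11]. Rigorous incompressible limits of coupled Schrödinger equations are known in the semiclassical regime [12], where the dispersion that supports solitons disappears.

Our aim is to establish the dynamical reduction for a general mixture. There are two obstacles. When the masses differ, the pressure contains second derivatives of the densities, so it enters the leading part of the equation. When $g_{11}\ne g_{22}$, the large interaction term has no SU(2) symmetry, so a local spin rotation no longer leaves it invariant.

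The paper is organized as follows. Section 1 defines the regime and states the results. Section 2 constructs the solutions of the reduced equation, and Section 3 proves that the GPE follow them. Section 4 treats one dimension and magnetic solitons. Section 5 summarizes the results and their limits.

## 1 The threshold regime

### 1.1 Definition of the regime

Set $M=\sqrt{M_1M_2}$, $\gamma_j=M/M_j$ and $a_j=\sqrt{g_{jj}/g}$. Then

$$
g_{jk}=g\,a_ja_k-g_s(1-\delta_{jk}).
$$

The stiff quantity is thus the weighted density $a_1n_1+a_2n_2$. We measure densities in units of its spatial mean $n_0$, lengths in units of $\xi_s=\hbar/\sqrt{2Mn_0|g_s|}$, and times in units of $\hbar/(n_0|g_s|)$. We put

$$
\varepsilon^2=|g_s|/g,\qquad \sigma=\operatorname{sign}g_s,
$$

and remove the factor $e^{-ia_jt/\varepsilon^2}$ from $\psi_j$.

We write the resulting system for any number $N\geq2$ of components, on a flat torus $\mathbb T$ of dimension $D\le3$. Let $A=\operatorname{diag}(a_j)$ and $\Gamma=\operatorname{diag}(\gamma_j)$ have arbitrary positive entries. On $\mathbb C^N$ we use the real scalar product $z\cdot z'=\operatorname{Re}\sum_j\bar z_jz_j'$, and we set $F(z)=z\cdot Az$. The GPE read

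$$
i\partial_t\psi=-\Gamma\Delta\psi+f(\psi)+PA\psi,\qquad \varepsilon^2P=F(\psi)-\rho .\tag{2}
$$

Here $f_j=\mu_j\psi_j$ with $\mu_j=b_j(x)+\sum_kb_{jk}n_k$. The matrix $(b_{jk})$ is real and symmetric, the $b_j$ are smooth real potentials, and $\rho(x)>0$ is smooth. Equation (1) corresponds to $\rho=1$, $b_j=b_{jj}=0$ and $b_{12}=-\sigma$.

The energy is

$$
H_\varepsilon=H_0+\frac{\varepsilon^2}{4}\int P^2,\qquad
H_0=\int\frac12\nabla\psi\cdot\Gamma\nabla\psi+\frac12\sum_j b_jn_j+\frac14\sum_{j,k} b_{jk}n_jn_k .
$$

A *finite-energy solution* is a distributional solution of (2) that is weakly continuous in $H^1$ and satisfies $H_\varepsilon(\psi(t))\le H_\varepsilon(\psi(0))$. For small $\varepsilon$ the quartic part of $H_\varepsilon$ is positive, and the Galerkin method gives such a solution for all times and all $H^1$ data.

Atom numbers are conserved. In accordance with the definition of $n_0$, we always take $\int F(\psi)=\int\rho$, that is, $\int P=0$. We write $\|\cdot\|$ for the $L^2$ norm.

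### 1.2 The reduced equation and its accuracy

The reduced equation is

$$
i\partial_tu=-\Gamma\Delta u+f(u)+pAu,\qquad F(u)=\rho,\qquad \int p=0 .\tag{3}
$$

Define

$$
J=iAu\cdot\Gamma\nabla u=\sum_j a_j\gamma_j\operatorname{Im}(\bar u_j\nabla u_j),\qquad \kappa=Au\cdot\Gamma Au>0 .
$$

Since $\partial_tF=-2\operatorname{div}J$, the constraint forces $\operatorname{div}J=0$. Differentiating this identity in time, and writing now $n_j=|u_j|^2$, gives

$$
\operatorname{div}(\kappa\nabla p)=\sum_ja_j\gamma_j\Big[\frac{\gamma_j}{2}\Delta^2n_j-2\gamma_j\operatorname{div}\operatorname{div}\operatorname{Re}(\nabla\bar u_j\otimes\nabla u_j)-\operatorname{div}(n_j\nabla\mu_j)\Big].
$$

The pressure $p$ is therefore a functional of $u$, and (3) is a closed equation. For equal masses, the terms $\Delta^2n_j$ add up to a multiple of $\Delta^2\rho$. For unequal masses, $pAu$ has the same differential order as $\Delta u$. The flow of Refs. [8–10] is the case $N=2$, $A=\Gamma=\mathrm{Id}$, $\rho=1$, $f=0$.

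**Theorem 1.** *Let $u_0\in C^\infty(\mathbb T;\mathbb C^N)$ satisfy $F(u_0)=\rho$ and $\operatorname{div}J(u_0)=0$. For some $T>0$, Eq. (3) has a unique smooth solution $(u,p)$ on $[0,T]$ with $u(0)=u_0$.*

To compare (2) with (3), set

$$
w=\psi-u,\qquad \delta(t)=\|w\|_{H^1}+\varepsilon\|P-p\|,
$$

and let $\lambda_1=1$, $\lambda_2=|\ln\varepsilon|^{-1/2}$, $\lambda_3=\varepsilon^{1/2}$.

**Theorem 2.** *Let $(u,p)$ be a smooth solution of (3) on any finite interval $[0,T]$. There exist $c,C,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, every finite-energy solution of (2) with $\delta(0)\le c\lambda_D$ satisfies*

$$
\sup_{0\le t\le T}\delta(t)\le C\big(\delta(0)+\varepsilon^2\big).\tag{4}
$$

*If $p\not\equiv0$, no family of solutions of (2) achieves $\sup_t\|w\|_{H^1}=o(\varepsilon^2)$.*

Two choices of data are of particular interest. If $\psi(0)=u_0$, the error is $O(\varepsilon)$. If $\psi(0)=(1+\varepsilon^2p(0)/\rho)^{1/2}u_0$, then $\delta(0)=O(\varepsilon^2)$ and

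$$
\|\psi-u\|_{H^1}=O(\varepsilon^2)=O(|g_s|/g),\qquad F(\psi)=\rho+\varepsilon^2p+O_{L^2}(\varepsilon^3).
$$

The second formula shows that the weighted density freezes, and it gives the first correction.

Neither theorem requires an individual density to be positive, so nodes and filled vortices are allowed. Rectangular boxes with Neumann conditions are covered by even reflection, when the reflected $u_0$, $\rho$ and $b_j$ are smooth.

## 2 Construction of the reduced dynamics

We prove the existence part of Theorem 1 by passing to the limit in a modified GPE. The modification keeps the initial time derivatives bounded, an idea from the theory of singular hyperbolic limits [13].

### 2.1 Coordinates adapted to the stiff mode

Consider the spaces

$$
E_x=\{z\in\mathbb C^N:\ Au_0\cdot z=iAu_0\cdot z=0\}.
$$

They form a trivial bundle over $\mathbb T$. For $N=2$, a complex frame is $(a_2\bar u_{0,2},-a_1\bar u_{0,1})$. For $N\ge3$, the map $Au_0/|Au_0|:\mathbb T\to S^{2N-1}$ is null-homotopic. We use a frame to identify $v\in\mathbb R^{2N-2}$ with an element of $E_x$, and we write

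$$
\psi=\Psi(x,U)=e^{iA\theta}\sqrt{\frac{\rho+r}{\rho+F(v)}}\;(u_0+v),\qquad U=(y,\theta),\quad y=(v,r).
$$

Then $F(\Psi)=\rho+r$. For some $\eta>0$, the map $U\mapsto\Psi$ is a local diffeomorphism on $\{|y|<2\eta\}\times\mathbb R$.

Taking scalar products of the first equation in (2) with the derivatives $\partial_\alpha\Psi$ with respect to $U$ gives

$$
\omega(x,y)\,\partial_tU=\mathcal E(U)+\tfrac12P\,e_r,\qquad \omega_{\alpha\beta}=\partial_\alpha\Psi\cdot i\partial_\beta\Psi ,\tag{5}
$$

where $\mathcal E=\delta H_0/\delta U$ and $e_r$ is the unit vector along $r$. We use three properties of this system.

* The energy density depends on $\theta$ only through $\nabla\theta$. Moreover $\mathcal E_\theta=-\operatorname{div}J$, where $J$ equals $\kappa\nabla\theta$ plus terms in $(x,y,\nabla y)$.
* The operator $\mathcal E(U)$ equals $-K(x,y)\Delta U$ plus a quadratic polynomial in $\nabla U$ with coefficients smooth in $(x,y)$. The matrix $K_{\alpha\beta}=\partial_\alpha\Psi\cdot\Gamma\partial_\beta\Psi$ is positive definite.
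* The matrix $\omega$ is skew and invertible. Its $\theta$ column is **constant**, since $\omega_{\alpha\theta}=-\frac12\partial_\alpha F(\Psi)=-\frac12\delta_{\alpha r}$. In particular the block $\omega_{vv}$ is invertible.

By the last property, the $\theta$ and $v$ components of (5) give

$$
\partial_ty=\mathcal M(x,y)\,\mathcal E(U),\tag{6}
$$

with $\mathcal M$ smooth. Neither $P$ nor $\varepsilon$ appears in (6).

### 2.2 An approximation that launches no sound

We first solve (5) as a formal power series in $t$, with $r\equiv0$, $U(0)=0$ and $P=p$ unknown. In this section, subscripts $k,l$ denote time derivatives.

At $t=0$ the $\theta$ equation holds because $\operatorname{div}J(u_0)=0$. Suppose that $U_0,\dots,U_l$ are known at $t=0$. The $v$ equation gives $v_{l+1}$. The $\theta$ equation, differentiated $l+1$ times, has the form $\operatorname{div}(\kappa\nabla\theta_{l+1})=\operatorname{div}(\text{known})$, which gives $\theta_{l+1}$ up to a constant. The $r$ equation gives $p_l+\theta_{l+1}$, and the condition $\int p_l=0$ fixes the constant.

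By Borel's lemma there is a smooth function $p^\flat(t,x)$ of zero mean with $\partial_t^lp^\flat(0)=p_l$ for all $l$. We now solve the first equation of (2) with

$$
P=p^\flat+\varepsilon^{-2}\big(F(\psi)-\rho\big),\qquad \psi(0)=u_0 .
$$

For fixed $\varepsilon$ this is a semilinear Schrödinger system. Its solution remains smooth as long as its $H^2$ norm is bounded, and it lifts to a solution $U$ of (5) as long as $|y|\le\eta$. Conservation of atom numbers gives $\int r=0$.

The formal series solves this system too. Since $\omega$ is invertible, it is the Taylor series of $U$ at $t=0$. Hence **all $U_l(0)$ are independent of $\varepsilon$, and all $r_l(0)$ vanish.**

In the next subsection we subtract from $\theta$ its spatial mean. This only adds a function of $t$ to the $r$ equation. That function never contributes, because the equation is either differentiated in $x$ or tested against a function of zero mean.

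### 2.3 Uniform bounds

Give the derivative $\partial_t^l\partial_x^\alpha U$ the *weight* $2l+|\alpha|$. Let $X_k$ be the sum of the $L^2$ norms of all derivatives of weight at most $2k+1$, including $U$ itself.

**Lemma 1.** *Let $k\ge5$. If $|y|\le\eta$ and $X_{k-1}\le B$ on $[0,T]\subset[0,1]$, then $X_k\le C_k(B)$ on $[0,T]$, uniformly in $\varepsilon$.*

*Proof.* Constants may depend on $k$ and $B$.

*Products.* Since $H^2\subset L^\infty$, derivatives of weight at most $2k-3$ are bounded pointwise. Every nonlinear term below is a product of derivatives of total weight at most $2k+4$, with a coefficient smooth in $(x,y)$. At most one factor has weight above $k+2$, and $k+2\le2k-3$. Thus all factors except the heaviest are bounded.

If the heaviest factor is $\Delta U_l$ with $l=k-1$ or $l=k$, the other factors are bounded in $W^{1,\infty}$. The $H^{-1}$ norm of the product is then at most $C\|U_l\|_{H^1}$.

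Differentiating (6) in time therefore gives

$$
\|y_k\|_{H^{-1}}\le C,\qquad \|y_{k+1}\|_{H^{-1}}\le C(1+X_k).\tag{7}
$$

By interpolation in space, every derivative of weight $2k$ other than $\theta_k$ has $L^2$ norm at most $CX_k^{1/2}$. For $y_k$ we interpolate between $H^{-1}$ and $H^1$. For the others we interpolate between the weights $2k-1$ and $2k+1$.

*Spatial derivatives.* Let $S$ be a derivative of $U$ of weight $2k-1$. It contains at least one spatial derivative. Differentiating (5) gives

$$
K\Delta S-\frac{S_r}{2\varepsilon^2}\,e_r=-\omega\,\partial_tS+O_{L^2}\big(1+X_k^{1/2}\big).
$$

Indeed, each factor in the commutators has weight at most $2k$. None of them is $\theta_k$, because the $\theta$ column of $\omega$ is constant and $\mathcal E$ contains only spatial derivatives of $\theta$.

Multiply by $\Delta S$ and integrate. The singular term contributes $\|\nabla S_r\|^2/2\varepsilon^2\ge0$, so

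$$
\|\Delta S\|\le C\big(\|\partial_tS\|+1+X_k^{1/2}\big).
$$

This trades two spatial derivatives for one time derivative. Repeating the trade, and using the Poincaré inequality for $\theta_k$, we obtain

$$
X_k\le C\big(1+\|\nabla U_k\|\big).\tag{8}
$$

*Time derivatives.* Write $\partial_t^k\mathcal E(U)=\mathcal LU_k+R_k$, where $\mathcal L=\mathcal E'(U)$ is symmetric. The factors in $R_k$ carry at most $k-1$ time derivatives and at most two spatial ones. The commutator $Z_k=[\partial_t^k,\omega]\partial_tU$ involves only $y$ and has no $\theta$ component. The product estimates give

$$
\|R_k\|\le C(1+X_k^{1/2}),\qquad \|\partial_tR_k\|_{H^{-1}}+\|Z_k\|_{H^1}\le C(1+X_k).
$$

Define

$$
\mathcal H_k=\tfrac12\langle\mathcal LU_k,U_k\rangle+\langle R_k,U_k\rangle+\frac{\|r_k\|^2}{4\varepsilon^2}.
$$

Differentiate (5) $k$ times in $t$ and test against $U_{k+1}$. Since $\omega$ is skew,

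$$
\dot{\mathcal H}_k=\tfrac12\langle\dot{\mathcal L}U_k,U_k\rangle+\langle\partial_tR_k,U_k\rangle+\langle Z_k,y_{k+1}\rangle-\tfrac12\langle p^\flat_k,r_{k+1}\rangle .
$$

The fast quantity $\theta_{k+1}$ is absent from the right-hand side. By (7), $\dot{\mathcal H}_k\le C(1+X_k^2)$.

Because the energy involves $\theta$ only through its gradient,

$$
\langle\mathcal LU_k,U_k\rangle\ge c\|\nabla U_k\|^2-C\|y_k\|^2\ge c\|\nabla U_k\|^2-CX_k .
$$

Together with (8) and the bound on $R_k$, this gives $\mathcal H_k\ge cX_k^2-C$. The value $\mathcal H_k(0)$ is independent of $\varepsilon$, so Gronwall's lemma completes the proof. ∎

### 2.4 Passage to the limit

Take $B=X_4(0)+1$. We have $X_4(t)\le X_4(0)+\int_0^tX_5$ and $\|\partial_ty\|_\infty\le CX_4$. Lemma 1 with $k=5$ and a continuity argument then give $X_4\le B$ and $|y|\le\eta$ on an interval $[0,T]$ independent of $\varepsilon$. By induction, every $X_k$ is uniformly bounded on this interval.

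Since $\int P=0$, the spatial mean of the $r$ equation bounds the mean of $\theta$ and all its time derivatives. The full $r$ equation then bounds $P$ in every $C^m$. Along a subsequence, $(\psi,P)$ converges smoothly, and $F(\psi)-\rho=\varepsilon^2(P-p^\flat)\to0$. The limit solves (3). Uniqueness is proved in Section 3.3.

## 3 Validity of the reduction

We use a modulated energy, in the spirit of Refs. [12, 14]. Differentiating the usual quadratic one produces terms of size $\|P-p\|\,\|w\|\sim\delta^2/\varepsilon$. To avoid them, we modulate with observables that are locally invariant under the fast rotation $z\mapsto e^{iAs}z$.

### 3.1 Observables adapted to the fast phase

For $z$ near $u=u(t,x)$, define $\vartheta(t,x,z)$ by

$$
iAu\cdot e^{-iA\vartheta}z=0,\qquad \vartheta(t,x,u)=0 .
$$

The derivative of the left-hand side in $\vartheta$ at $z=u$ is $-|Au|^2\neq0$. The implicit function theorem therefore defines $\vartheta$ smoothly for $|z-u|<3\eta$, with a new constant $\eta$ uniform on $[0,T]\times\mathbb T$.

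Local uniqueness gives $\vartheta(e^{iAs}z)=\vartheta(z)+s$ for small $s$. Hence

$$
\pi(z)=e^{-iA\vartheta(z)}z-u
$$

is locally invariant. At $z=u$ we have $\nabla_z\vartheta=iAu/|Au|^2$, and $d\pi$ is the orthogonal projection $\Pi$ onto $(iAu)^\perp$.

Let $\zeta$ be a smooth cutoff, equal to $1$ for $|z-u|\le\eta$ and to $0$ for $|z-u|\geq2\eta$. We introduce

$$
\Theta=\zeta\vartheta,\qquad G=\zeta\,(i\partial_tu)\cdot\pi,\qquad Q=\tfrac12\zeta|\pi|^2,
$$

together with

$$
L=-\Gamma\Delta+f'(u)+pA,\qquad \beta(t)=\int_{\{|w|>\eta\}}|P| .
$$

**Lemma 2.** *Let $\Phi(t,x,z)$ be smooth and compactly supported in $z$. Suppose that $\Phi(t,x,u)=0$, and that $\nabla_z\Phi\cdot iAz=\nu(t,x)$ for $|z-u|\le\eta$. With $\xi=\nabla_z\Phi(t,x,u)$,*

$$
\frac{d}{dt}\int\Phi(\psi)=\int\nu\,(p-P)+\int\big[\partial_t\xi+L(i\xi)\big]\cdot w+O\big(\|w\|_{H^1}^2+\beta\big).
$$

*Proof.* Since $\psi\in L^\infty H^1$ and $\partial_t\psi\in L^\infty H^{-1}$, the chain rule is justified by mollification. It gives

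$$
\frac{d}{dt}\int\Phi(\psi)=\mathcal R(\psi)-\int P\,\nabla_z\Phi\cdot iA\psi,\qquad
\mathcal R(\psi)=\int\partial_t\Phi+i\nabla_z\Phi\cdot\big(-\Gamma\Delta\psi+f(\psi)\big).
$$

The pressure term equals $-\int\nu P+O(\beta)$. After one integration by parts, the integrand of $\mathcal R$ is a quadratic polynomial in $\nabla\psi$ whose coefficients are smooth and compactly supported in $z$. Therefore

$$
\mathcal R(u+w)=\mathcal R(u)+\mathcal R'(u)w+O(\|w\|^2_{H^1}).
$$

Let $\Phi''$ be the Hessian in $z$. At $z=u$,

$$
\partial_t\Phi=-\xi\cdot\partial_tu,\qquad \partial_t\nabla_z\Phi=\partial_t\xi-\Phi''\partial_tu,\qquad -\Gamma\Delta u+f(u)=i\partial_tu-pAu .
$$

It follows that $\mathcal R(u)=\int\nu p$ and

$$
\mathcal R'(u)w=\int\partial_t\xi\cdot w+p\,\Phi''w\cdot iAu+i\xi\cdot(L-pA)w .
$$

Differentiating $\nabla_z\Phi\cdot iAz=\nu$ in $z$ gives $\Phi''w\cdot iAu=i\xi\cdot Aw$. The result follows because $L$ is symmetric. ∎

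For $\Phi=G$ we have $\nu=0$. We also have $\xi=i\partial_tu$, because $\partial_tu\cdot Au=0$. The time derivative of (3) reads $i\partial_t^2u-L\partial_tu=(\partial_tp)Au$. Furthermore,

$$
2Au\cdot w=\varepsilon^2P-F(w).\tag{9}
$$

For $\Phi=Q$, both $\nu$ and $\xi$ vanish. For $\Phi=\Theta$ we have $\nu=1$, and $\int(p-P)=0$. For $\Phi=(\partial_tp)\Theta$ we have $\nu=\partial_tp$. Writing $m=\int\Theta(\psi)$, we obtain, as long as $\delta\le1$,

$$
\begin{aligned}
\frac{d}{dt}\int G(\psi)&=\frac{\varepsilon^2}{2}\int P\,\partial_tp+O(\delta^2+\beta),\\
\frac{d}{dt}\int(\partial_tp)\,\Theta(\psi)&=\int(p-P)\,\partial_tp+O(\delta+\beta),\\
\frac{d}{dt}\Big[\int Q(\psi)+m^2\Big]&=O(\delta^2+\beta).
\end{aligned}\tag{10}
$$

### 3.2 The modulated energy

For constants $\Lambda$ and $C_0$ to be chosen, set

$$
\begin{aligned}
Y={}&H_\varepsilon(\psi(0))-H_0(u)+\frac{\varepsilon^2}{4}\int p^2-\int G(\psi)-\frac{\varepsilon^2}{2}\int(\partial_tp)\,\Theta(\psi)\\
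&+\Lambda\Big[\int Q(\psi)+m^2\Big]+C_0\varepsilon^4 .
\end{aligned}
$$

The quantity $H_0(u)$ is constant in time. By (10), the explicit terms in $\dot Y$ add up to

$$
\frac{\varepsilon^2}{2}\int\big[p-P-(p-P)\big]\partial_tp=0 .
$$

Hence, as long as $\delta\le1$,

$$
\dot Y\le C(\delta^2+\varepsilon^4+\beta).\tag{11}
$$

**Lemma 3.** *One can choose $\Lambda$, $C_0$ and $\delta_*>0$ so that $Y\ge c(\delta^2+\varepsilon^4)$ whenever $\|w\|_{L^4}\le\delta_*$. Under the same condition at $t=0$, one has $Y(0)\le C(\delta(0)^2+\varepsilon^4)$.*

*Proof.* Expand around $u$ and use (9). For $\|w\|_{L^4}\le1$,

$$
\begin{aligned}
H_\varepsilon(\psi)-H_0(u)&+\frac{\varepsilon^2}{4}\int p^2-\int G(\psi)\\
&=\mathcal B_t(w)+\frac{\varepsilon^2}{4}\|P-p\|^2+O\big(\|w\|_{L^4}\|w\|_{H^1}^2\big),
\end{aligned}\tag{12}
$$

where $\mathcal B_t(w)=\frac12\langle(L-G''(u))w,w\rangle$. This identity holds for any field $\psi$, whether or not it solves (2). Up to an error of the same form, $\int Q+m^2$ equals

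$$
\mathcal N_t(w)=\tfrac12\|\Pi w\|^2+\Big(\int\frac{iAu\cdot w}{|Au|^2}\Big)^2 .
$$

The null space of $\mathcal N_t$ consists of the fields $iAu\,\varphi$, with $\varphi$ real and of zero mean. To evaluate $\mathcal B_t$ on them, insert $\psi=e^{iAs\varphi}u$ into (12), with $\varphi$ smooth and $s$ small. Then $P=0$ and $G(\psi)=0$. Since $\operatorname{div}J=0$, we have $H_0(\psi)-H_0(u)=\frac{s^2}{2}\int\kappa|\nabla\varphi|^2$. Comparing the terms of order $s^2$ gives

$$
\mathcal B_t(iAu\,\varphi)=\tfrac12\int\kappa|\nabla\varphi|^2,\tag{13}
$$

and this extends to $\varphi\in H^1$ by density.

We claim that $\mathcal B_t+\Lambda\mathcal N_t\ge c\|\cdot\|_{H^1}^2$ for large $\Lambda$, uniformly in $t$. Otherwise there are $t_n$ and $w_n$ with $\|w_n\|_{H^1}=1$ and $(\mathcal B_{t_n}+n\mathcal N_{t_n})(w_n)\le1/n$. Along a subsequence, $t_n\to t$ and $w_n\to w_\infty$ weakly in $H^1$ and strongly in $L^2$.

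Then $\mathcal N_t(w_\infty)=0$, and $\mathcal B_t(w_\infty)\le0$ by lower semicontinuity. Equation (13) forces $w_\infty=0$. But then $\mathcal B_{t_n}(w_n)\ge\frac12\min_j\gamma_j-o(1)$, which is a contradiction.

To finish, we use $H_\varepsilon(\psi(0))\ge H_\varepsilon(\psi(t))$ and absorb the cubic errors by taking $\delta_*$ small. The term containing $(\partial_tp)\Theta$ is $O(\varepsilon^2\|w\|)$, so it is absorbed by taking $C_0$ large. The upper bound at $t=0$ follows directly from (12). ∎

### 3.3 Closing the estimate

Both $Y$ and $\|w\|_{L^4}$ are continuous in time, the latter because $H^1\subset L^4$ is compact. Fix a small $\tau>0$. Consider the largest initial interval on which

$$
\|w\|_{L^4}\le\delta_*,\qquad Y\le\tau^2\lambda_D^2 .
$$

On this interval, Lemma 3 gives $\delta\le C\tau\lambda_D$. By the Cauchy–Schwarz inequality,

$$
\beta\le C\Big(1+\frac\delta\varepsilon\Big)\,\big|\{|w|>\eta\}\big|^{1/2}.
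$$

For small $\tau$ this implies $\beta\le C\delta^2$ in each dimension:

* If $D=1$, the set $\{|w|>\eta\}$ is empty, because $H^1\subset L^\infty$.
* If $D=2$, Trudinger's inequality $\int\exp(c|w|^2/\|w\|_{H^1}^2)\le C$ bounds the square root of its measure by $Ce^{-2c'/\delta^2}$. We have both $e^{-c'/\delta^2}\le\varepsilon$ and $e^{-c'/\delta^2}\le C\delta^2$.
* If $D=3$, the embedding $H^1\subset L^6$ bounds its measure by $C\delta^6$. Thus $\beta\le C(\delta^3+\delta^4/\varepsilon)$, and $\delta^2\le\varepsilon$.

Equation (11) and Lemma 3 now give $\dot Y\le CY$. Therefore

$$
\delta(t)^2\le CY(t)\le Ce^{CT}\big(\delta(0)^2+\varepsilon^4\big).
$$

If $c$ and $\varepsilon_0$ in Theorem 2 are small, the two inequalities defining the interval remain strict. The interval is then $[0,T]$, which proves (4).

For optimality, suppose that $\sup_t\|w\|_{H^1}=o(\varepsilon^2)$. By (9), $P\to0$ in $L^2$, uniformly in time. Passing to the limit in (2) and comparing with (3) gives $pAu=0$, so $p\equiv0$. This completes the proof of Theorem 2.

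Finally, suppose that two smooth solutions of (3) share the datum $u_0$. By Theorem 2, solutions of (2) with $\psi(0)=u_0$ converge to both. The two fields coincide, and by (3) so do their pressures. This completes the proof of Theorem 1.

## 4 One-dimensional case: mapping to a ferromagnet with variable stiffness

### 4.1 The generalized Landau–Lifshitz equation

We return to the binary mixture (1), on a segment with reflecting ends. There $\partial_xJ=0$ implies $J=0$. Where both densities are positive, write

$$
u_j=\sqrt{s_j/a_j}\;e^{ia_j\chi_j},\qquad s=s_2=1-s_1,\qquad \chi=\chi_2-\chi_1 .
$$

The weighted relative phase $\chi$ is unaffected by the fast rotation. Set $\alpha_j=\gamma_j/a_j$ and $c_j=\gamma_ja_j$, so that $\alpha_1\alpha_2=c_1c_2=1$. With primes denoting $x$ derivatives, Eq. (3) becomes

$$
\partial_ts_j=\frac{\delta\mathcal H}{\delta\chi_j},\qquad \partial_t\chi_j=-\frac{\delta\mathcal H}{\delta s_j}-p,\qquad
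\mathcal H=\int\sum_j\Big(\frac{\alpha_js_j'^2}{4s_j}+c_js_j\chi_j'^2\Big)-\sigma s_1s_2 .
$$

Subtracting the two phase equations eliminates $p$. The condition $J=\sum_jc_js_j\chi_j'=0$ says that $\sum_jc_js_j\chi_j'^2$ is minimal at fixed $\chi'$. We may therefore substitute this minimum before taking variations. The result is

$$
\partial_ts=\frac{\delta\mathcal H}{\delta\chi},\qquad\partial_t\chi=-\frac{\delta\mathcal H}{\delta s},\qquad
\mathcal H=\int\frac{\mathcal A(s)\,s'^2}{4s(1-s)}+\frac{s(1-s)}{\kappa(s)}\chi'^2-\sigma s(1-s),\tag{14}
$$

where

$$
\mathcal A(s)=\alpha_1s+\alpha_2(1-s),\qquad\kappa(s)=c_1(1-s)+c_2s .
$$

With $s=\sin^2(\phi/2)$, the energy density reads

$$
\tfrac14\big[\mathcal A\,\phi'^2+\kappa^{-1}\sin^2\!\phi\;\chi'^2-\sigma\sin^2\!\phi\big].
$$

This describes a uniaxial ferromagnet with polar stiffness $\mathcal A$ and azimuthal stiffness $1/\kappa$. The first is constant exactly when $M_1^2g_{11}=M_2^2g_{22}$. The second is constant exactly when $g_{11}/M_1^2=g_{22}/M_2^2$. Both are constant only for $M_1=M_2$ and $g_{11}=g_{22}$, in which case (14) is the LLE of Ref. [3]. At points of full depletion the variables $(s,\chi)$ are singular, and one uses (3) instead.

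### 4.2 Magnetic solitons

We look for solutions of (14) on the line of the form $s(x-Vt)$ and $\chi_0(x-Vt)-\Omega t$. We require $s\to\bar s$, with no flow at infinity. The first equation gives

$$
\chi'=\frac{V\kappa(s)\,(s-\bar s)}{2s(1-s)} .
$$

The second has the first integral

$$
\frac{\mathcal A s'^2}{4s(1-s)}+\frac{s(1-s)}{\kappa}\chi'^2+\sigma s(1-s)+\Omega(s-\bar s)=\sigma\bar s(1-\bar s).
$$

Together they give $\mathcal A(s)\,s'^2=(s-\bar s)^2q(s)$, where

$$
q(s)=\begin{cases}
4(1-s)(1-s-\Omega)-V^2\kappa(s), & \text{easy axis: }\sigma=-1,\ \bar s=0,\\[2pt]
4s(1-s)-V^2\kappa(s), & \text{easy plane: }\sigma=1,\ 0<\bar s<1,\ \Omega=2\bar s-1 .
\end{cases}
$$

Write $q=q_0+q_1(s-\bar s)+q_2(s-\bar s)^2$, and introduce the coordinate $X$ through $dx=\sqrt{\mathcal A}\,dX$. The function $Z=1/(s-\bar s)$ obeys $(dZ/dX)^2=q_0Z^2+q_1Z+q_2$. Hence

$$
s-\bar s=\frac{2q_0}{-q_1\pm\sqrt{q_1^2-4q_0q_2}\,\cosh(\sqrt{q_0}\,X)},\qquad x-Vt=\int_0^X\!\sqrt{\mathcal A(s)}\,dX .\tag{15}
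$$

**The easy-axis case.** The condition $q_0>0$ reads $\Omega<1-c_1V^2/4$. For $V\ne0$ we have $q(1)<0$, so $q$ has exactly one root in $(0,1)$. The upper sign in (15) then describes a droplet of component 2 whose peak value is that root. For a symmetric mixture at rest, (15) reduces to the profile given in Ref. [3].

As a further check, the choice $V=\Omega=0$ in the profile equation gives a domain wall of energy

$$
\int_0^1\!\sqrt{\mathcal A}\,ds=\frac23\,\frac{\alpha_1^{3/2}-\alpha_2^{3/2}}{\alpha_1-\alpha_2}.
$$

This is the known weak-segregation law [11], with healing lengths proportional to $\sqrt{\alpha_j}$.

**The easy-plane case.** The condition $q_0>0$ reads $V^2<4\bar s(1-\bar s)/\kappa(\bar s)$, the squared speed of spin sound in (14). For $V\ne0$, both $q(0)$ and $q(1)$ are negative. The two signs in (15) then give two solitons of opposite magnetization. For a balanced symmetric mixture they are those of Ref. [4].

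## 5 Conclusions

The reduction of a Bose mixture to one equation does not depend on closeness to the Manakov point. It suffices that the interaction matrix be close to a rank-one matrix with positive entries, which for two components is exactly the miscibility threshold. The weighted density $\sum_ja_jn_j$ then freezes, and the remaining degrees of freedom follow Eq. (3). For suitably prepared states the error is of order $|g_s|/g$, and this order is optimal whenever the pressure is nonzero.

The theorems concern boxes of fixed size in units of $\xi_s$, times within the smooth lifespan of (3), and initial states with little energy in the density mode. We do not claim that the tolerances $\lambda_2$ and $\lambda_3$ are optimal. The solitons (15) solve the reduced equation on the infinite line. Their stability, and their persistence as exact solutions of the GPE at finite $g_s$, are not addressed here.
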